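# The true order of the first sign change of the Fourier coefficients of a Siegel cusp form

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every genus $g\ge 2$ we determine how late the first sign change of the Fourier coefficients of a Siegel cusp form of weight $k$ on the full modular group can occur. Measured by the trace, its order is $k^2$ if $4\mid k$ and $k$ otherwise. The upper bounds are polynomial in $g$.

*Keywords:* Siegel cusp form, Fourier coefficient, sign change, Poincaré series

## 1. Introduction

A non-zero cusp form with real Fourier coefficients has coefficients of both signs, and it is natural to ask how soon both signs appear. For arbitrary elliptic cusp forms this was first studied by Choie and Kohnen [3]. In level one and weight $k$ they obtained the bound $\ll k^5\log^{26}k$.

Choie, Gun and Kohnen [2] carried this over to Siegel cusp forms of even weight on $\Gamma_g=Sp_g(\mathbf Z)\subset GL_{2g}(\mathbf Z)$. Using the Fourier–Jacobi expansion, they found both signs among the coefficients $a(T)$ with
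$$\operatorname{tr}T\ll (kc_g)^5\log^{26}(kc_g),\qquad c_g=g\,2^{g-1}(4/3)^{g(g-1)/2}.$$
He and Zhao [5] lowered the elliptic bound to $k^{2+\epsilon}$, which gives $(kc_g)^{2+\epsilon}$ in genus $g$.

In genus one the exponent $2$ is optimal. Indeed, for $4\mid k$, Jenkins and Rouse [6] showed, by an argument close to one of Kimmel, that the first $[(k-1)^2/16\pi^2]$ coefficients of the first Poincaré series are positive.

In this paper we find the true order in every genus $g\ge2$. It depends on $k$ modulo $4$. If $4\nmid k$, the first sign change occurs at trace $O(g^4k)$. If $4\mid k$, it occurs at trace at most $k^2/159+O(g^4k)$. As $16\pi^2<158$, the latter bound is false in genus one, so it cannot be inherited from any bound for elliptic forms.

Our principal task is to show that $k^2$ is the correct order when $4\mid k$. This amounts to proving that no non-trivial combination, with non-negative coefficients, of Poincaré series with indices of trace $o(k^2)$ can vanish. The non-vanishing of a single Siegel Poincaré series has been studied in [4, 7, 9]. Our argument is different. We evaluate the combination at a point selected by an extremal principle and show that all large terms combine into positive sums.

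## 2. Statement of main results

Let $\mathcal H_g$ be the Siegel upper half-space and $S_k(\Gamma_g)$ the space of cusp forms of weight $k$. We write
$$F(Z)=\sum_{T>0}a(T)e^{2\pi i\operatorname{tr}(TZ)},$$
the sum being over positive definite half-integral matrices. With $A[B]=B^tAB$, one has $a(T[U])=(\det U)^ka(T)$ for $U\in GL_g(\mathbf Z)$.

**Theorem 1.** *Let $g\ge2$ and let $F\in S_k(\Gamma_g)$ be non-zero with real Fourier coefficients. Then there are $T_1,T_2$ with $a(T_1)>0>a(T_2)$ satisfying the following bounds.*

*a) If $4\nmid k$, then $\operatorname{tr}T_i\le g^4k/8$.*

*b) If $4\mid k$, then $\operatorname{tr}T_i\ll k^2+g^4k$, with an absolute and effective constant.*

*c) If $4\mid k$ and $k$ exceeds an absolute constant $k_0$, then*
$$\operatorname{tr}T_i\le \frac{k^2}{159}+\frac{g^4k}{10}.$$

**Theorem 2.** *For each $g\ge2$ there is $c(g)>0$ with the following property. For every sufficiently large $k$ divisible by $4$, there is $F\in S_k(\Gamma_g)$ with real Fourier coefficients such that*
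$$a(T)>0\quad\text{for all }T>0\text{ with }\operatorname{tr}T\le c(g)k^2.$$

If $S_k(\Gamma_g)\neq0$, let $N_g(k)$ be the least $N$ such that every non-zero form in this space with real coefficients shows both signs in the range $\operatorname{tr}T\le N$.

**Corollary.** *For $g\ge2$ one has $N_g(k)\asymp_g k^2$ if $4\mid k$, and $N_g(k)\asymp_g k$ if $4\nmid k$.*

Only the lower bound for $4\nmid k$ is not contained in the theorems. Recall that $S_k(\Gamma_g)$ is spanned by forms with real coefficients. Fix one such form $H\ne0$, of weight $l$ say. In each class modulo $l$ containing the weight of a non-zero cusp form, fix such a form $G\ne0$ of least weight. Then $GH^m$ has no non-zero coefficient of trace $\le m$, which gives the bound.

*Remarks.* i) For forms with complex coefficients, Theorem 1 applies to the real and imaginary parts of the coefficients, provided these do not all vanish.

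ii) The constants $k_0$ and $c(g)$ come from compactness arguments and are not computed. We do not determine the best constant in front of $k^2$, and $1/159$ is not claimed to be optimal.

Throughout we put $\kappa=k/4\pi$.

## 3. Proof of Theorem 1

As $F$ may be replaced by $-F$, we need only find a negative coefficient.

We start with a non-zero coefficient of small trace. The first half of the following proof is the classical maximum principle argument (cf. [12]). The second half uses Korkine–Zolotarev bases in the manner of [10].

**Lemma 1.** *There is $T_0$ with $a(T_0)\ne0$ and $\operatorname{tr}T_0\le g^4k/10$.*

**Proof.** The function $(\det Y)^{k/2}|F(Z)|$ attains its maximum at a point $Z_0=X_0+iY_0$ of Siegel's fundamental domain. In particular $Y_0[x]\ge\sqrt3/2$ for all integral $x\neq0$.

Let $T$ minimize $\mu=\operatorname{tr}(TY_0)$ subject to $a(T)\ne0$. For $0<y<1$, the function $F(X_0+\zeta Y_0)e^{-2\pi i\mu\zeta}$ is bounded on $\operatorname{Im}\zeta\ge y$. Comparing its value at $i$ with its boundary values gives $e^{2\pi\mu}\le y^{-gk/2}e^{2\pi\mu y}$. Letting $y\to1$, we get $\mu\le g\kappa$.

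Change the basis of $\mathbf Z^g$, contragrediently for $Y_0$, so that $T$ is Korkine–Zolotarev reduced. Thus $T=\operatorname{diag}(t_g,\dots,t_1)[n]$, where $n$ is upper unipotent with off-diagonal entries in $[-\frac12,\frac12]$. Here $t_r$ is the minimum of the Schur complement $T_r$ of size $r$ in the lower right corner. Let $Y_r$ be the corresponding block of $Y_0$.

A positive form of size $r$ has minimum at most $r\det^{1/r}$. Hence
$$\mu\ge\operatorname{tr}(T_rY_r)\ge r(\det T_r\det Y_r)^{1/r}\ge\frac{\sqrt3\,t_r}{2r}.$$
So $t_r\le rgk/10$, and $\operatorname{tr}T\le\sum_r rt_r\le g^4k/10$. ∎

Next we descend to small genus. As in [2], we use a Fourier–Jacobi coefficient. Let $h\in\{1,2\}$ with $h<g$, and suppose that $a(T)\ge0$ for $\operatorname{tr}T\le N+g^4k/10$. Let $M$ be the lower right block of $T_0$ of size $g-h$. The $M$-th Fourier coefficient of $F(\operatorname{diag}(Z_1,Z_2))$ with respect to $Z_2$ lies in $S_k(\Gamma_h)$, and its $S$-th coefficient is
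$$\sum_R a\begin{pmatrix}S&R/2\\ R^t/2&M\end{pmatrix}.$$
This is non-negative for $\operatorname{tr}S\le N$, and positive when $S$ is the upper left block of $T_0$. Therefore
$$\text{a bound }N\text{ in genus }h\text{ gives the bound }N+g^4k/10\text{ in genus }g.\tag{1}$$

We now prove a). For odd $k$, apply $U=\operatorname{diag}(-1,1,\dots,1)$ to $T_0$.

For $k\equiv2\pmod 4$, it suffices by (1) to prove the bound $N=[k/3]$ in genus one. Suppose that $f=\sum b(n)e^{2\pi in\tau}\in S_k(\Gamma_1)$ is non-zero and that $b(n)\ge0$ for $n\le N$. Put $A(y)=\sum|b(n)|e^{-2\pi ny}$ and normalize so that $A(\sqrt3/2)=1$. Then $|f|\le1$ on the fundamental domain. Hence $|f|\le2^k$ on $\operatorname{Im}\tau=\frac12$, and $|b(n)|\le2^ke^{\pi n}$.

Since $f(i)=0$, we have $A(1)\le2^{k+1}\sum_{n>N}e^{-\pi n}$. Consequently
$$1\le e^{\pi(2-\sqrt3)N}A(1)+2^k\sum_{n>N}e^{-\pi(\sqrt3-1)n}\le0.21\cdot2^ke^{-2.29N}<1,$$
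where we used $N\ge(k-2)/3$. This contradiction proves a).

From now on $4\mid k$. Put $\omega(x)=(xe^{1-x})^{k/2}\le 1$. The next lemma combines positivity with the inversion formula on the imaginary axis, as is done in [6].

**Lemma 2.** *Let $k$ exceed an effective absolute constant, and let $f\in S_k(\Gamma_1)$ be non-zero with real coefficients $b(n)$. Then $b(n)<0$ for some $n\le1.8\kappa^2$. If $b(n)\ge0$ for all $n\le0.9\kappa^2$, then $|b(n)|\le2b(1)n^{k/2}$ for all $n$.*

**Proof.** Normalize $y^{k/2}|f|$ to have maximum $1$, attained at $\tau_0=x_0+iy_0$ in the fundamental domain. With $\lambda(n)=b(n)(\kappa/(en))^{k/2}$ we have
$$y^{k/2}f(x+iy)=\sum_n\lambda(n)\,\omega(ny/\kappa)\,e^{2\pi inx}.$$
Integration at $y=\kappa/n$ gives $|\lambda(n)|\le1$. For fixed $\delta>0$, the sum of $\omega(x)$ over $x\in l\mathbf N$ with $|x-1|\ge\delta$ is exponentially small in $k$, uniformly for $l\ge k^{-2}$.

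Let $\theta\in\{\frac34,\frac32\}$ and suppose that $b(n)\ge0$ for $n\le1.2\theta\kappa^2$. We claim that $y_0>\theta\kappa$. Otherwise there is an integer $j$ with
$$v:=|\tau_0+j|^2/y_0=\theta\kappa+O(\sqrt k).$$
The point $-1/(\tau_0+j)$ has imaginary part $1/v$. Evaluating there gives
$$1\le v^{-k/2}f(i/v)+2\sum_{n>1.2\theta\kappa^2}\omega\Big(\frac n{\kappa v}\Big).$$
The first term equals $v^{k/2}f(iv)\le\sum_n\omega(nv/\kappa)$. So both terms are exponentially small, which is absurd.

On the other hand, $1\le\sum_n|\lambda(n)|\omega(ny_0/\kappa)$. For $y_0>\frac32\kappa$ this is impossible, and for $y_0>\frac34\kappa$ it forces $|\lambda(1)|\ge\frac12$. ∎

Together with (1), and with [3] for bounded $k$, this proves b).

For c) we need a finer consequence of positivity. Define a continuous, strictly decreasing function by
$$\psi(w)=\sqrt{1-w}-\log(1+\sqrt{1-w})\quad(0<w\le1),\qquad \psi(w)=-\tfrac12\log w\quad(w\ge1).$$

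Fix $d\in\{1,2\}$ and $Q\in\mathbf N$. Vectors in $\mathbf R^d_{>0}$ are multiplied, inverted and compared coordinatewise. We put $\Pi t=\prod t_i$ and $\psi(t)=\sum\psi(t_i)$.

By a *relation* we mean an identity of absolutely convergent series with real coefficients,
$$\sum_uc(u)e^{-2\pi\langle u,y\rangle}=(\Pi y)^{-k}\sum_tb(t)e^{-2\pi\langle t,y^{-1}\rangle}\qquad(y\in\mathbf R^d_{>0}),\tag{2}$$
given for each $k$ in an infinite sequence, where $u,t$ run over $(Q^{-1}\mathbf N)^d$. We require that $|b(t)|\le C^k(\Pi t)^{(k+1)/2}$ with a fixed $C$, and that
$$\alpha(t)=\lim k^{-1}\log|b(t)|\in[-\infty,\infty)$$
exists for each $t$.

**Lemma 3.** *Let $(c,b,\alpha)$ and $(\tilde c,\tilde b,\tilde\alpha)$ be relations along the same sequence of weights. Let $0<B<B'$, where $B$ has irrational coordinates. Suppose that $|\tilde c(u)|\le c(u)$ for $u\le\kappa^2B'$. Then for every $t$,*
$$\tilde\alpha(t)+\psi(Bt)\le\max_{s<B^{-1}}\big(\alpha(s)+\psi(Bs)\big).$$

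**Proof.** We may assume that $\tilde\alpha(t)$ is finite. Fix a small $\eta>0$, and put $\rho=[\eta k]$ and $\nu=k+\rho$. For large $k$ we have the Riesz mean identity (cf. [1])
$$\sum_{u\le X}c(u)\prod_i\frac{(2\pi(X_i-u_i))^\rho}{\rho!}=\sum_sb(s)\prod_i(X_i/s_i)^{\nu/2}J_\nu(4\pi\sqrt{s_iX_i}).$$
Indeed, the right side converges absolutely because $|J_\nu|\le1$. The two sides have the same Laplace transform, by (2) and
$$\int_0^\infty(X/s)^{\nu/2}J_\nu(4\pi\sqrt{sX})e^{-2\pi Xy}dX=(2\pi)^{-1}y^{-\nu-1}e^{-2\pi s/y}.$$

Put $j_\nu(w)=w^{-\nu/2}J_\nu(\nu\sqrt w)$ and
$$K(x)=\sum_sb(s)\prod_ij_\nu(B_is_ie^{x_i/\nu})\qquad(x\in\mathbf R^d),$$
and define $\tilde K$ likewise. Take $X_i=B_ie^{x_i/\nu}\nu^2/16\pi^2$ in the identity. It shows that $|\tilde K(x)|\le K(x)$ for fixed $x$ and large $k$.

Debye's formulas [11, §10.19(ii)] give, for fixed $w\neq1$ and fixed real $x$,
$$\nu^{1/2}e^{-\nu\psi(w)}j_\nu(we^{x/\nu})=A_w\operatorname{Re}\big(\zeta e^{\xi(w)x}\big)+o(1),\qquad\xi(w)=\tfrac12(\sqrt{1-w}-1).$$
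Here $A_w>0$, and $\zeta=\zeta(\nu,w)$ has modulus one and equals $1$ if $w<1$. The exponent $\xi(w)$ is real exactly when $w<1$, and each of $\xi(w)$, $\overline{\xi(w)}$ determines $w$.

For fixed $R\ge\max(1,\Pi t)$, let $\mathcal A$ be the largest of the numbers $|b(s)|e^{\nu\psi(Bs)}$ and $|\tilde b(s)|e^{\nu\psi(Bs)}$ with $\Pi s\le R$. Then $\mathcal A\ge C_1^{-k}$, while the terms with $\Pi s>R$ contribute at most $C_1^kR^{3-\rho/2}$ to $K$ and $\tilde K$. Here $C_1$ is independent of $R$. So these terms are negligible once $R$ is large.

Along a subsequence, $\nu^{d/2}K/\mathcal A$ and $\nu^{d/2}\tilde K/\mathcal A$ therefore converge to finite linear combinations $P,\tilde P$ of exponentials $e^{\langle\xi,x\rangle}$. These are not both zero, by linear independence. Since $|\tilde P|\le P$, we have $P\ge0$ and $P\ne0$.

Some exponent of $P$ must be real. To see this, let $\xi$ be a non-real exponent and choose $h\in\mathbf R^d$ with $\langle\operatorname{Im}\xi,h\rangle=\pi$. Then
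$$P(x)+e^{-\langle\operatorname{Re}\xi,h\rangle}P(x+h)$$
is still non-negative and non-zero, has no new exponents, and lacks $\xi$. Not all exponents can be removed in this way.

Hence some $s<B^{-1}$ satisfies
$$|b(s)|e^{\nu\psi(Bs)}\gg\mathcal A\ge|\tilde b(t)|e^{\nu\psi(Bt)}.$$
Take logarithms, let $k\to\infty$, and then let $\eta\to0$. ∎

We now prove c). By (1) it suffices to prove the bound $k^2/159$ in genus two. Write $T=(n,r,m)$ for the matrix with diagonal $n,m$ and off-diagonal entry $r/2$. Suppose that for infinitely many $k$ there is a non-zero $F\in S_k(\Gamma_2)$ with real coefficients and
$$a(T)\ge0\quad\text{for }\operatorname{tr}T\le k^2/159.\tag{3}$$
Note that $k^2/159>0.9931\kappa^2$.

We first normalize $F$. Let $(\det Y)^{k/2}|F|$ have maximum $1$, attained at $X_0+iY_0$ in the fundamental domain. As in Lemma 2, the numbers $\lambda(T)=a(T)(\kappa/e)^k(\det T)^{-k/2}$ satisfy
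$$|\lambda(T)|\le1,\qquad 1\le\sum_T|\lambda(T)|\omega(x_1)\omega(x_2),$$
where $x_1,x_2$ are the eigenvalues of $TY_0/\kappa$.

The eigenvalues of $Y_0$ are bounded below, and $\omega(x)\le e^{-kx/4}$ for $x\ge6$. So the terms with $\operatorname{tr}T>Ck$ contribute $o(1)$ for a suitable $C$. Hence there is a reduced $T=(n,r,m)$ of trace $O(k)$ with $\lambda(T)\gg k^{-3}$.

The numbers $a^*(n,m)=\sum_ra(n,r,m)$ are the coefficients of an elliptic cusp form in each variable. By (3) and two applications of Lemma 2,
$$a(T)\le a^*(n,m)\le4(nm)^{k/2}a^*(1,1)\le4(\tfrac43\det T)^{k/2}a^*(1,1).$$
For large $k$ we may therefore rescale $F$ so that
$$a^*(1,1)=1,\qquad |a(T)|\le(2\det T)^{k/2}\quad\text{for all }T.\tag{4}$$

Pass to a subsequence along which $k^{-1}\log a(T)$ has a limit in $[-\infty,\infty)$ for every fixed $T$. For $T=(1,r,m)$ this limit depends only on $D=4m-r^2$, and we call it $\ell_D$. By (4), $\max(\ell_3,\ell_4)=0$. We shall derive incompatible inequalities between the $\ell_D$.

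Fix $m$ and a rational number $x$. The transformation law of the $m$-th Fourier–Jacobi coefficient gives
$$\sum_{n,r}a(n,r,m)\cos(2\pi rx)e^{-2\pi ny}=y^{-k}\sum_{n,r}a(n,r,m)e^{-2\pi(n+rx+mx^2)/y}.$$
This is a relation by (3) and (4), since a given value $t=n+rx+mx^2$ comes from $O(\sqrt t)$ matrices, each of determinant at most $mt$.

Let $r_0^2<4m$. Apply Lemma 3 with $x=0$ for the first relation and $x=-r_0/2m$ for the second. Take $t=1-r_0^2/4m$ and let $B$ increase to $\beta:=0.993$. With $\Delta(w)=\psi(\beta w)-\psi(\beta)$ we find
$$\ell_{4m-r_0^2}+\Delta(1-r_0^2/4m)\le\max_r\ell_{4m-r^2}.$$
As $\Delta(w)>0$ for $w<1$, the maximum on the right equals $\ell_{4m}$. In particular
$$\begin{gathered}\ell_3\le\ell_4=0,\qquad\ell_4+\Delta(\tfrac12)\le\ell_8,\qquad\ell_7+\Delta(\tfrac78)\le\ell_8,\\ \ell_8+\Delta(\tfrac23)\le\ell_{12},\qquad\ell_{11}+\Delta(\tfrac{11}{12})\le\ell_{12}.\end{gathered}\tag{5}$$
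So $\ell_{12}$ is finite.

Next put $\epsilon=0.24$. We use $F(iY)=(\det Y)^{-k}F(iY^{-1})$ with
$$Y=\begin{pmatrix}y_1&-\epsilon y_1\\-\epsilon y_1&\epsilon^2y_1+y_2\end{pmatrix}.$$
This is a relation with $d=2$, in which $T=(n,r,m)$ contributes $a(T)$ at
$$u=(n-\epsilon r+\epsilon^2m,\ m),\qquad t=(n,\ m+\epsilon r+\epsilon^2n).$$
Indeed, a given $t$ comes from $O(\sqrt{\Pi t})$ matrices, each of determinant at most $\Pi t$.

The identity
$$(1-\epsilon)n+\epsilon(n-r+m)=u_1+\epsilon(1-\epsilon)u_2$$
shows that $T$ is equivalent to a matrix of trace at most $u_1+\frac54u_2$. By (3), Lemma 3 therefore applies to two copies of this relation, with $B'=(0.55,0.35)$.

Put $t_0=3+\epsilon^2$. Take $t=(1,t_0)$, fix an irrational $B_1\in(0.5,0.55)$, and let $B_2$ decrease to $1/t_0$. The matrices entering the maximum have $n=1$ and second coordinate
$$D/4+(r/2+\epsilon)^2<t_0.$$
So $D\in\{3,4,7,8,11\}$. This coordinate is at least $t_D$, where $t_D=D/4+0.24^2$ for even $D$ and $t_D=D/4+0.26^2$ for odd $D$. Hence
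$$\ell_{12}-\ell_D\le\psi(t_D/t_0)\quad\text{for some }D\in\{3,4,7,8,11\}.\tag{6}$$

However, $\Delta(\frac12)>0.16$, $\Delta(\frac23)>0.1197$, $\Delta(\frac78)>0.049$ and $\Delta(\frac{11}{12})>0.034$. Thus (5) and direct evaluation give:

| $D$ | 3 | 4 | 7 | 8 | 11 |
|---|---|---|---|---|---|
| $\ell_{12}-\ell_D>$ | 0.27 | 0.27 | 0.16 | 0.11970 | 0.0340 |
| $\psi(t_D/t_0)<$ | 0.24 | 0.22 | 0.15 | 0.11962 | 0.0332 |

This contradicts (6) and completes the proof of Theorem 1.

## 4. Proof of Theorem 2

In this section implied constants may depend on $g$. The source of positivity is the following lemma.

**Lemma 4.** *Let $h(z,R)$ be holomorphic near a real point $(0,R_0)\in\mathbf C^m\times\mathbf C^l$ and real at real points, with $h(0,R)=0$. Suppose that its Hessian in $z$ at $(0,R_0)$ is positive definite. Then there are $\eta>0$ and a smooth compactly supported $\chi:\mathbf R^m\to[0,1]$, equal to $1$ on $|x|\le\eta$, with the following property. If $1\ll q_j=o(k)$ for $1\le j\le m$, then for large $k$*
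$$\sum_{x\in\prod_j q_j^{-1}\mathbf Z}\chi(x)e^{kh(ix,R)}\ge e^{-o(k)},$$
*uniformly for real $R$ with $|R-R_0|\le\eta$.*

**Proof.** Let $h_0(z)$ be $h(z,R)$ minus its linear term. For small $\eta$, and real $t,x$ of length at most $3\eta$, the Hessian at $t$ is uniformly positive definite and
$$\operatorname{Re}h_0(t+ix)\le h_0(t)-c|x|^2,\qquad0\le h_0(t)\le C|t|^2.$$
Take $\chi$ even, equal to $1$ on $|x|\le2\eta$ and supported in $|x|\le3\eta$. Then
$$I(\xi)=\int\chi(x)e^{k(h_0(ix)-i\langle\xi,x\rangle)}dx$$
is real. By Poisson summation, our sum is $q_1\cdots q_m\sum_\xi I(\xi)$, where $\xi$ runs over a translate of $\prod_j(2\pi q_j/k)\mathbf Z$.

Choose a cutoff $0\le\chi_1\le1$ equal to $1$ on $|x|\le\eta$ and supported in $|x|<2\eta$. By Stokes' theorem we may replace the contour $z=ix$ by $z=ix+\chi_1(x)t$. If $t$ is small and $\langle\xi,t\rangle\ge0$, the part $|x|\ge\eta$ then contributes $O(e^{-c\eta^2k/2})$.

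Let $\xi_0>0$ be small and fixed. For $|\xi|\le\xi_0$ choose $t$ with $\nabla h_0(t)=\xi$. Then $|t|\ll|\xi|$, and $\langle\xi,t\rangle\ge0$ by convexity. By Laplace's method the part $|x|\le\eta$ equals
$$(1+o(1))(2\pi/k)^{m/2}(\det h_0''(t))^{-1/2}e^{k(h_0(t)-\langle\xi,t\rangle)}.$$
If $\xi_0$ is small enough, this dominates the other part. So in this range $I(\xi)$ is positive and $\gg k^{-m/2}e^{-C'k|\xi|^2}$.

For $|\xi|>\xi_0$ let $t$ be a small fixed positive multiple of $\xi/|\xi|$. This gives $|I(\xi)|\ll e^{-c'k}$. Integration by parts gives $|I(\xi)|\ll|\xi|^{-2m-2}$. By the geometric mean of these bounds, the sum of $|I(\xi)|$ over such $\xi$ is $O(k^me^{-c'k/2})$.

Finally, since $q_j=o(k)$, some $\xi$ in the sum is $o(1)$. The lemma follows. ∎

Suppose now that Theorem 2 is false. Then there is an infinite sequence of weights $k\equiv0\pmod4$, with numbers $N=o(k^2)$, such that no form with real coefficients has $a(T)>0$ for all $\operatorname{tr}T\le N$.

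By Gordan's theorem, a subspace of $\mathbf R^n$ which misses the open positive orthant is orthogonal to a non-zero vector with non-negative entries. For even $k>2g$, the Poincaré series of index $T$ converges absolutely to a cusp form, whose Petersson product with $F$ is a positive multiple of $a(T)$ [8, §6]. Hence a non-trivial non-negative combination of these series vanishes:
$$\sum_{\gamma\in\Gamma_\infty\backslash\Gamma_g}\ \sum_{T\in\mathcal T}c_T\,j(\gamma,Z)^{-k}e^{2\pi i\operatorname{tr}(T\,\gamma Z)}=0\qquad(Z\in\mathcal H_g).\tag{7}$$
Here $j$ is the usual automorphy factor and $\Gamma_\infty$ is the subgroup with vanishing lower left block. The set $\mathcal T$ is a non-empty union of $GL_g(\mathbf Z)$-classes, each containing a matrix of trace at most $N$. The number $c_T>0$ depends only on the class of $T$. In particular the diagonal entries satisfy
$$T_{ss}\ge1,\qquad(T^{-1})_{ss}\ge1/N\qquad(T\in\mathcal T).\tag{8}$$

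A *term* of (7) is a pair $(T,\gamma)$. We identify $(T,\beta\gamma)$ with $(T[A],\gamma)$ when $\beta\in\Gamma_\infty$ has upper left block $A$. Our aim is to find a point at which (7) fails.

*Coordinates.* Denote the standard basis of row vectors in $\mathbf Z^{2g}$ by $v_1,\dots,v_g,v_{-1},\dots,v_{-g}$. The words "lower triangular" will refer to the order $-g<\dots<-1<1<\dots<g$.

Each $Z$ is uniquely of the form $dn\cdot(i1_g)$, where $d=\operatorname{diag}(d_s)$ is positive, $n$ is lower unipotent, and both are symplectic. Thus $d_{-s}=1/d_s$.

Give $\mathbf R^{2g}$ the Euclidean norm $|v|_Z=|vdn|$. The last $g$ rows of $\gamma\in\Gamma_g$ then have Gram matrix $(\operatorname{Im}\gamma Z)^{-1}$. They are orthogonal to the first $g$ rows exactly when $\gamma Z$ is purely imaginary.

The lattice $\Lambda_r=\bigoplus_{s\le r}\mathbf Zv_s$ has covolume $\operatorname{vol}_Z\Lambda_r=\prod_{s\le r}d_s$. Put
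$$p(Z)=\prod_r(\operatorname{vol}_Z\Lambda_r)^{-1/(4g)}=\prod_{s>0}d_s^{\sigma_s},\qquad\sigma_{\pm s}=\pm\frac{2s-1}{4g}\quad(s>0).$$
We multiply (7) by $p(Z)^k(\det\operatorname{Im}Z)^{k/2}$. The term $(T,\gamma)$ then has absolute value
$$\Phi(T,\gamma,Z)=c_T\,p(Z)^k(\det Y)^{k/2}e^{-2\pi\operatorname{tr}(TY)},\qquad Y=\operatorname{Im}\gamma Z.$$
Let $\mathcal M$ be the supremum of $\Phi$ over all $T,\gamma,Z$.

Let $\Omega$ denote a set containing exactly one of $\pm s$ for each $s=1,\dots,g$. Let $w_\Omega\in\Gamma_g$ be the signed permutation matrix whose last $g$ rows are the $v_s$, $s\in\Omega$, in increasing order. Accordingly we index matrices of size $g$ by $\Omega$.

Let $\mathcal C_\Omega$ be the space of real symmetric matrices $C$ with $C_{rs}=0$ unless $r+s>0$. For integral $C\in\mathcal C_\Omega$ put
$$\gamma_{\Omega,C}=\begin{pmatrix}1&0\\C&1\end{pmatrix}w_\Omega.$$
Its last rows are $v_s+\sum_{r\in\Omega,\,-r<s}\pm C_{sr}v_{-r}$. They are in reduced echelon form, so distinct pairs $(\Omega,C)$ give distinct cosets modulo $\Gamma_\infty$.

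We split matrices of size $2g$ into blocks, the index $1$ standing for $\Omega$ and $2$ for $-\Omega$. We call $n$, and also $Z$, *$\Omega$-split* if $n_{12}=n_{21}=0$. This means that $w_\Omega Z$ is purely imaginary. In that case
$$w_\Omega Z=i(EE^t)^{-1},\qquad E=(dn)_{11},$$
and every lower triangular $E$ with positive diagonal occurs.

Write $T/\kappa=\Theta\Theta^t$ with $\Theta$ lower triangular with positive diagonal. Put
$$\rho=E^{-1}\Theta,\qquad R=\rho\rho^t=\kappa^{-1}E^{-1}TE^{-t}.$$
Then for $\Omega$-split $Z$,
$$\Phi(T,w_\Omega,Z)^{1/k}=\Big(c_T^{1/k}\prod_{s\in\Omega}\Theta_{ss}^{\sigma_s-1}\Big)\Big(e^{-\frac12\operatorname{tr}\rho\rho^t}\prod_{s\in\Omega}\rho_{ss}^{1-\sigma_s}\Big).\tag{9}$$
Since $\sigma_s$ is increasing and less than $1$, the first product is a product of negative powers of the leading minors of $T/\kappa$. So for fixed $k$ it is bounded on $\mathcal T$. The second factor has a unique maximum, at
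$$R_\Omega=\operatorname{diag}(1-\sigma_s)_{s\in\Omega},$$
and it tends to this maximum if and only if $R\to R_\Omega$.

*Reduction to split points.* Let a term $(T,\gamma)$ and a point $Z$ be given. Let $L$ be the lattice spanned by the last $g$ rows of $\gamma$, and let $\Omega$ be the set of $s$ at which the rank of $L\cap\Lambda_s$ jumps. As $L$ is isotropic, $\Omega$ contains exactly one of $\pm s$ for each $s$.

Choose the representative of the term so that the last rows $l_s$ $(s\in\Omega)$ of $\gamma$ satisfy $l_s\in\Lambda_s$. Define the $\Omega$-split point
$$Z'=w_\Omega^{-1}(i\operatorname{Im}\gamma Z).$$

For $|\cdot|_{Z'}$, the lattice $\mathbf Z^{2g}$ is the orthogonal sum of a copy of $L$ and its dual. The symplectic pairing identifies this dual isometrically with $\mathbf Z^{2g}/L$. Here $L$ and $\mathbf Z^{2g}/L$ carry the norms induced by $|\cdot|_Z$. The flag $(\Lambda_r)$ is its own symplectic annihilator. So $\Lambda_r$ corresponds to the sum of $\Lambda_r\cap L$ and the saturation of the image of $\Lambda_r$ in $\mathbf Z^{2g}/L$. Hence
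$$\operatorname{vol}_{Z'}\Lambda_r=\frac{\theta_r}{m_r}\operatorname{vol}_Z\Lambda_r.\tag{10}$$
Here $m_r\in\mathbf N$ is the index of that image in its saturation. The number $\theta_r\le1$ is the product of the non-zero singular values of the orthogonal projection from $\Lambda_r\otimes\mathbf R$ to $L^\perp$. It follows that
$$\Phi(T,w_\Omega,Z')=\Phi(T,\gamma,Z)\prod_r(m_r/\theta_r)^{k/(4g)}\ge\Phi(T,\gamma,Z).\tag{11}$$
In view of (9), $\mathcal M$ is finite.

*Extremal sequences.* A sequence $(T,\gamma,Z)$, indexed by an infinite subset of our weights, will be called *extremal* if
$$\Phi(T,\gamma,Z)\ge\mathcal Me^{-o(k)},\qquad d_r\ll d_s\quad(r<s),$$
and $n=n(Z)$ converges. The *pattern* of the limit is the vector $(\pi_1,\dots,\pi_{2g-1})$, where $\pi_j$ counts its non-zero entries at distance $j$ below the diagonal. Patterns are ordered lexicographically.

Extremal sequences exist. Indeed, start with $\Phi\ge\mathcal M/2$. Move $Z$ in its $\Gamma_g$-orbit so that $p(Z)$ is maximal, adjusting $\gamma$ to keep $\gamma Z$ fixed. The maximum exists because covolumes of sublattices are discrete and bounded below. Reduction of the rank two quotients of the flag then gives $d_s^2\ge\frac34d_r^2$ for consecutive indices $r<s$. A further integral lower unipotent symplectic substitution makes $dnd^{-1}$ bounded. Then $n$ is bounded, and we pass to a subsequence.

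**Lemma 5.** *Let $(T,\gamma,Z)$ be extremal with limit $n^0$. After passing to a subsequence, the terms have the form $(T,\gamma_{\Omega,C})$ with $\Omega$ fixed, the sequence $(T,w_\Omega,Z')$ is extremal, and $d(Z')d(Z)^{-1}\to1$. Moreover:*

*i) If $n^0$ is not $\Omega$-split, the limit of $n(Z')$ has a smaller pattern than $n^0$.*

*ii) If $n^0$ is $\Omega$-split, then $n(Z')\to n^0$ and $\tilde C:=\big(C_{rs}/(d_rd_s)\big)\to0$.*

**Proof.** We may fix $\Omega$. The left side of (11) is at most $\mathcal M$. Hence $\theta_r\to1$, and $m_r=1$ for large $k$. By (10), $d(Z')d(Z)^{-1}\to1$.

All images of the $\Lambda_r$ in $\mathbf Z^{2g}/L$ are now saturated. So the image does not grow at an index $s\in\Omega$. Each $v_s$ with $s\in\Omega$ is therefore congruent modulo $L$ to an integral combination of the $v_r$ with $r<s$, $r\notin\Omega$. Thus we may take $\gamma=\gamma_{\Omega,C}$, where $C$ is symmetric because $L$ is isotropic.

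Let $P$ be the orthogonal projection onto $(Ldn)^\perp$ for the standard norm. The sum $\sum_{s\le r}P_{ss}$ is the sum of the squares of the singular values occurring in $\theta_r$. These all tend to $1$, and their number is $\#\{s\le r:s\notin\Omega\}$. Hence $P_{ss}\to0$ for $s\in\Omega$. So the real span of $Ldn$ tends to the coordinate subspace $V_\Omega$ spanned by the $v_s$, $s\in\Omega$.

The symplectic lower unipotent matrix $u=d^{-1}w_\Omega^{-1}\gamma d$ has block form $\begin{pmatrix}1&X\\0&1\end{pmatrix}$, and the entries of $X$ are those of $\tilde C$ up to sign. The rows of $un$ with index in $\Omega$ are the vectors $d_s^{-1}l_sdn$.

So the row space of $(1\ X)$ tends to $V_\Omega(n^0)^{-1}$. This space is a graph over $V_\Omega$, because principal minors of a unipotent triangular matrix equal $1$. Hence $X$ converges, and its limit satisfies $n^0_{12}+Xn^0_{22}=0$. Therefore
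$$un\longrightarrow\begin{pmatrix}n^*&0\\n^0_{21}&n^0_{22}\end{pmatrix},\qquad n^*=n^0_{11}-n^0_{12}(n^0_{22})^{-1}n^0_{21}.$$

The Gram matrix of the vectors $d_s^{-1}l_s$ thus tends to $n^*n^{*t}$. By continuity of the Cholesky decomposition, $n(Z')_{11}\to n^*$. In a block triangular symplectic matrix one diagonal block determines the other. So $n(Z')\to\operatorname{diag}(n^*,n^0_{22})$. This proves extremality and ii).

For i), let $j$ be the least distance from the diagonal of a non-zero entry of $n^0_{12}$ or $n^0_{21}$. All such entries disappear in the new limit. The difference $n^*-n^0_{11}$ has non-zero entries only at distance at least $2j$. So $\pi_1,\dots,\pi_{j-1}$ are unchanged and $\pi_j$ decreases. ∎

*The test point.* Choose an extremal sequence whose limit $n^0$ has the least possible pattern, and keep only its weights. With $d=d(Z)$, put
$$Z_*=dn^0\cdot(i1_g).$$
Call $\Omega$ *admissible* if $n^0$ is $\Omega$-split. For admissible $\Omega$, let $R(T,\Omega)$ be the matrix $R$ of (9) at the point $Z_*$.

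Consider any extremal sequence with this $d$ and this limit $n^0$. By minimality, case ii) of Lemma 5 occurs. By (9) and extremality, the matrix $R$ at $Z'$ tends to $R_\Omega$. Also $E(Z_*)^{-1}E(Z')\to1$. Hence along a subsequence
$$\gamma=\gamma_{\Omega,C},\qquad\Omega\text{ is admissible},\qquad\tilde C\to0,\qquad R(T,\Omega)\to R_\Omega.\tag{12}$$

Apply this first to the chosen sequence. After thinning out the weights, (9) gives an admissible $\Omega_0$ and matrices $T_0$ with
$$R(T_0,\Omega_0)\to R_{\Omega_0},\qquad\Phi(T_0,w_{\Omega_0},Z_*)\ge\mathcal Me^{-o(k)}.\tag{13}$$

For small fixed $\eta>0$, call $(T,\Omega)$ *good* if $\Omega$ is admissible and $|R(T,\Omega)-R_\Omega|\le\eta$. Call a term *good* if it is $(T,\gamma_{\Omega,C})$ with $(T,\Omega)$ good and $|\tilde C|\le\eta$. Then there is $0<\delta<1$ such that, for large $k$,
$$\Phi(T,\gamma,Z_*)\le\mathcal Me^{-\delta k}\quad\text{for every term which is not good}.\tag{14}$$
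Otherwise such terms would form an extremal sequence at $Z_*$, contrary to (12).

We next bound the $d_s$. Let $(T,\Omega)$ be good, and let $s_1$ and $s_2$ be the least and greatest elements of $\Omega$. Since $T=\kappa ERE^t$ with $E$ lower triangular, we have
$$T_{s_1s_1}\asymp\kappa d_{s_1}^2,\qquad (T^{-1})_{s_2s_2}\asymp(\kappa d_{s_2}^2)^{-1}.$$
By (8), $k^{-1}\ll d_s^2\ll N/k$ for all $s\in\Omega$. In view of (13), all $d_s$ therefore lie between fixed powers of $k$. Moreover, as $d_rd_s=d_s/d_{-r}$,
$$1\ll d_rd_s\ll N/k=o(k)\qquad(r,s\in\Omega,\ r+s>0).\tag{15}$$
This is the essential use of the hypothesis $N=o(k^2)$.

*The small terms.* Represent each term with $\operatorname{tr}T\le N$. It is then determined by $T$ and the matrix $W$ of the last $g$ rows of $\gamma$. There are $k^{O(1)}$ choices for $T$, and its eigenvalues are at least $k^{-O(1)}$. From $\Phi(T,1,i1_g/k)\le\mathcal M$ we get $c_T\le k^{O(k)}\mathcal M$.

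The matrix $(\operatorname{Im}\gamma Z_*)^{-1}$ is the Gram matrix of the rows of $W$. So the least eigenvalue of $\operatorname{Im}\gamma Z_*$ is at most $k^{O(1)}|W|^{-2}$. The other eigenvalues are controlled by the exponential factor in $\Phi$. Hence, for some constant $A$,
$$\Phi(T,\gamma,Z_*)\le\mathcal M\,(k^A/|W|)^k.$$
The terms with $|W|\ge3k^A$ thus contribute at most $\mathcal Mk^{O(1)}3^{-k}$, and there are only $k^{O(1)}$ other terms. With (14) we obtain, for large $k$,
$$\sum_{\text{terms not good}}\Phi(T,\gamma,Z_*)\le\mathcal Me^{-\delta k/2}.\tag{16}$$

*The large terms.* Let $\Omega$ be admissible and write $w_\Omega Z_*=iY$. The factor $j(w_\Omega,Z_*)^{-1}=j(w_\Omega^{-1},iY)$ is a power of $i$ times a principal minor of $Y$. Since $4\mid k$, its $k$-th power is positive.

We also have
$$\gamma_{\Omega,C}Z_*=i(Y^{-1}+iC)^{-1},\qquad j(\gamma_{\Omega,C},Z_*)=\det(1+iCY)\,j(w_\Omega,Z_*).$$
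So the value of the term $(T,\gamma_{\Omega,C})$ is
$$\Phi(T,w_\Omega,Z_*)\,e^{kh(i\tilde C,\,R(T,\Omega))},$$
where, for $z\in\mathcal C_\Omega\otimes\mathbf C$,
$$h(z,R)=-\log\det(1+x)-\tfrac12\operatorname{tr}\big(R((1+x)^{-1}-1)\big),\qquad x=(n^0_{11})^{-1}z\,(n^0_{11})^{-t}.$$

As $n^0_{11}$ is lower triangular, $z\mapsto x$ is an automorphism of $\mathcal C_\Omega$. The quadratic part of $h(z,R_\Omega)$ is
$$\tfrac12\operatorname{tr}\big((1-R_\Omega)x^2\big)=\tfrac14\sum_{r,s\in\Omega}(\sigma_r+\sigma_s)x_{rs}^2.$$
It is positive definite on $\mathcal C_\Omega$, because $\sigma_r+\sigma_s>0$ whenever $r+s>0$.

By (15), Lemma 4 applies, with the numbers $d_rd_s$ as the $q_j$. Let $\chi_\Omega$ be the resulting cutoff, and take $\eta$ small enough for all admissible $\Omega$. Then, uniformly for good $(T,\Omega)$,
$$S(T,\Omega):=\sum_{C\in\mathcal C_\Omega\text{ integral}}\chi_\Omega(\tilde C)\,e^{kh(i\tilde C,\,R(T,\Omega))}\ge e^{-o(k)}.$$
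If $\mathcal C_\Omega=0$, this sum is simply $1$.

Each good term occurs with weight $1$ in exactly one of these sums. Every other term occurs at most once, with weight in $[0,1]$. By (16), equation (7) at $Z_*$ therefore gives
$$\sum_{(T,\Omega)\text{ good}}\Phi(T,w_\Omega,Z_*)\,S(T,\Omega)\le\mathcal Me^{-\delta k/2}.$$
All summands on the left are positive, and by (13) one of them is at least $\mathcal Me^{-o(k)}$. This contradiction proves Theorem 2.
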